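# Chasing Convex Functions with Long-term Constraints by Averaging Reservation Prices

Claude

*Autonomous unpublished manuscript*

## Abstract

We revisit convex function chasing with a long-term constraint (CFL), introduced by Lechowicz et al. (2024). Their main theorem states that a pseudo-cost minimization algorithm attains an explicit competitive ratio $\alpha$. We show that this statement is false for that algorithm, which can miss $\alpha$ by an unbounded factor. We then prove the same ratio, for the same class of instances, with a different deterministic algorithm that averages fixed reservation prices. The proof consists of two inequalities involving a single integral. We also give a short proof of the matching lower bound, and of the original statement for linear costs without rate limits.

## 1. Introduction

This paper gives a short proof that the optimal competitive ratio for *convex function chasing with a long-term constraint* (CFL) is the constant $\alpha$ identified by Lechowicz et al. [1]. In CFL, a player meets one unit of demand over a sequence of rounds. Each round brings a convex cost function, and changing the decision between rounds costs a weighted $\ell_1$ distance.

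The problem draws on two lines of work. *Online metric problems*, such as convex function chasing [2], contribute the switching cost. *Online search problems*, such as one-way trading [3] and $k$-search [4], contribute the demand. Algorithms that handle both features typically use pseudo-cost minimization [5], in which a threshold falls as the demand is met. This approach was used in one dimension in [6], for CFL in [1], and in more general models in [7, 8].

The closest precursor of our argument is the work of El-Yaniv et al. [3]. They use a random reservation price, and observe that averaging a randomized search rule gives a deterministic trading rule. Both ideas are theirs. Sun et al. [9] analyze a single random price for online selection, a maximization problem without switching costs. Bibbens et al. [10] note that averaging also derandomizes algorithms for a convex objective with peak charges.

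The analysis in [1] bounds the offline optimum from below by the algorithm's final threshold. That bound can fail when a round offers only a limited amount at a low price, as both convex costs and rate limits allow. We therefore ask: *is the ratio $\alpha$ attainable on every CFL instance, and is there a simple reason why?*

**Contributions.** The main theorem of [1], Theorem 3.2, says that their algorithm ALG1 is $\alpha$-competitive for CFL. We cannot prove it as stated, because it is false (Proposition 1). We are not aware of an earlier correction.

Our main result, Theorem 4, keeps the ratio and the class of instances and changes the algorithm. Its proof (Appendix A.1) needs no threshold function, optimality conditions, reduction to a worst-case arrival order, or case analysis. The equation defining $\alpha$ appears as the condition that a density integrates to one.

We also prove the original statement for linear costs without rate limits (Proposition 2), and reprove that $\alpha$ is optimal (Theorem 7). No result of [1] is used in any proof.

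## 2. Problem Formulation and Preliminaries

**Convex function chasing with a long-term constraint.** Fix weights $c^i>0$ and $w^i\ge0$ for $i\in[d]$, and let
$$c(x)=\sum_i c^ix^i,\qquad \|x\|=\sum_i w^i|x^i|,\qquad X=\{x\in[0,1]^d: c(x)\le1\}.$$
In round $t$ the player sees a function $f_t$ and chooses $x_t\in X$. We say that this *buys* the amount $c(x_t)$. The most that one round can supply is $r=\min\{1,\sum_ic^i\}$.

**Assumptions.** As in [1], each $f_t$ is convex, $f_t(0)=0$, and $Lc^i\le\partial_if_t\le Uc^i$ for known constants $0<L<U$. The parameter $\beta=\max_i w^i/c^i$ lies in $[0,(U-L)/2)$. Consequently, for all $x,x'\in X$,
$$f_t(x)\ge Lc(x),\qquad \|x-x'\|\le\beta\big(c(x)+c(x')\big).\tag{1}$$

**The compulsory trade.** After $T$ rounds, with $T$ unknown in advance, a compulsory trade covers the remaining demand. A schedule with $\sum_tc(x_t)\le1$ and $x_0=x_{T+1}=0$ costs
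$$\sum_{t=1}^Tf_t(x_t)+\sum_{t=1}^{T+1}\|x_t-x_{t-1}\|+U\Big(1-\sum_{t=1}^Tc(x_t)\Big).\tag{2}$$
This is the accounting used in the analysis of [1, Appendix B.2]. The compulsory trade costs $U$ per unit, carries no switching cost, and offers the optimum no lower price.

Some such convention is necessary. Otherwise all prices could stay at $U$ until the compulsory trade, whose cost-blind rule could then buy at $U$ while another coordinate costs $L$. Corollary 6 removes the convention by completing the demand in a cost-aware way.

**Competitive analysis.** Let $\mathrm{OPT}$ be the minimum of (2). An online algorithm is $\rho$-competitive if it always pays at most $\rho\cdot\mathrm{OPT}$. Let $\mathrm{OPT}_0\le\mathrm{OPT}$ be the minimum of (2) with the switching term deleted.

The target ratio $\alpha$, and a price $\lambda$ used throughout, are defined by
$$\frac{U-2\beta-L}{U-2\beta-\lambda}=e^{1/\alpha},\qquad \lambda=\frac U\alpha.\tag{3}$$
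With $u=1/\alpha$, this reads $(U-2\beta-Uu)e^u=U-2\beta-L$. The left side is strictly decreasing for $u\ge 0$, exceeds the right side at $u=0$, and is nonpositive at $u=1$. Hence $\alpha>1$ is unique, and $L<\lambda<U-2\beta$. In terms of the Lambert function,
$$\alpha=\Big[W\Big(\big(\tfrac{2\beta+L}{U}-1\big)e^{2\beta/U-1}\Big)-\tfrac{2\beta}U+1\Big]^{-1}.$$

## 3. Designing Competitive Algorithms

We first explain where pseudo-cost minimization fails. We then describe the replacement and state matching upper and lower bounds. All proofs are in Appendix A.

**Challenges.** Write $z_t=\sum_{\tau\le t}c(x_\tau)$. The algorithm ALG1 of [1] chooses $x_t\in X$, subject to $c(x_t)\le1-z_{t-1}$, to minimize
$$f_t(x)+\|x-x_{t-1}\|-\int_{z_{t-1}}^{z_{t-1}+c(x)}\phi(u)\,du,\qquad \phi(z)=U-\beta-(U-2\beta-\lambda)e^{z/\alpha}.$$
Its analysis rests on the claim $\mathrm{OPT}\ge\phi(z_T)-\beta$ [1, Lemma B.2].

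Suppose that a limited supply arrives at price $L$. ALG1 takes all of it and lowers its threshold. It then declines a moderate price and finishes at price $U$. The optimum takes both the cheap supply and the moderate price, so it pays less than the threshold.

**Proposition 1.** *For every integer $n\ge2$ there is an instance with linear costs, $d=1$, $\beta=0$ and $U/L=n^4$ on which*
$$\mathrm{ALG1}>\frac n2\cdot\alpha\cdot\mathrm{OPT}.$$
*The same holds with $c(x)=x$ if one cost function may be nonlinear.*

These instances do not depend on the convention in (2), since switching is free and all late prices equal $U$. The original statement does hold once both sources of limited supply are excluded.

**Proposition 2.** *If every $f_t$ is linear and $c^i\ge1$ for all $i$, then ALG1 is $\alpha$-competitive.*

**Algorithm description.** The remedy is to record how much has been offered at each price. For $s\in[0,r]$, let
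$$F_t(s)=\min\{f_t(x):x\in X,\ c(x)=s\},\qquad a_t(p)=\max\{c(x):x\in X,\ f_t(x)\le p\,c(x)\}.$$
Thus $F_t(s)$ is the least cost of buying $s$ in round $t$, and $a_t(p)$ is the largest amount available at average price at most $p$. Both extrema exist by compactness. The function $F_t$ is convex, being a partial minimum of a convex function, and $F_t(0)=0$.

A buyer with the fixed reservation price $p$ takes $a_t(p)$ in each round until the demand is met. After round $t$ this buyer holds
$$N_t(p)=\min\{1,\ a_1(p)+\dots+a_t(p)\}.$$

**Definition 3** (Reservation price density). *For $p\in[L,\lambda]$, let*
$$\mu(p)=\frac{\alpha}{U-2\beta-p}.$$

Taking logarithms in (3) gives exactly $\int_L^\lambda\mu(p)\,dp=1$. Our algorithm holds the $\mu$-average of what the fixed-price buyers hold.

> **Algorithm 1: Averaged reservation prices (ARP)**
>
> Start with $N_0\equiv0$ and $z_0=0$. When $f_t$ arrives:
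> 1. Set $N_t(p)=\min\{1,N_{t-1}(p)+a_t(p)\}$ for $p\in[L,\lambda]$.
> 2. Set $z_t=\int_L^\lambda N_t(p)\mu(p)\,dp$ and $s_t=z_t-z_{t-1}$.
> 3. Play a minimizer $x_t$ of $f_t$ over $\{x\in X:c(x)=s_t\}$.

ARP is deterministic. Its state is a monotone function of one variable, whereas ALG1 stores only its utilization and its last decision.

**Theorem 4.** *ARP is $\alpha$-competitive for CFL. More precisely,*
$$\mathrm{ARP}\ \le\ \sum_{t=1}^Tf_t(x_t)+2\beta z_T+U(1-z_T)\ \le\ \alpha\cdot\mathrm{OPT}_0.\tag{4}$$

The reason is as follows. Each unit bought by the buyer with price $p$ saves at least $U-2\beta-p$ compared with the compulsory trade. The density $\mu$ cancels this factor, so ARP saves at least $\alpha\int_L^\lambda N_T$ relative to $U=\alpha\lambda$. The optimum saves at most $\int_L^\lambda N_T$ relative to $\lambda$.

The proof uses the switching cost only through (1). It therefore also covers metric allocation with a long-term constraint (MAL), as defined in [1]. There a unit mass is spread over a weighted star. Mass at an OFF point costs and buys nothing, and $\beta$ bounds $d(\mathrm{OFF},a)/c^a$ over all ON points $a$.

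**Corollary 5.** *ARP is $\alpha$-competitive for MAL.*

Next consider a *hard deadline*. The schedule must buy the whole demand within $T\ge1/r$ rounds, all cost functions are arbitrary, and all switching is paid. Let $R_t$ be the demand outstanding before round $t$. Assume that $T$ is announced by the first round with $(T-t)r<R_t$. We add a standard last-moment purchase rule, as in [10, 11].

**Corollary 6.** *Under a hard deadline, compute $s_t$ as in ARP and buy $\hat s_t=\max\{s_t,\ R_t-(T-t)r\}$ at least hitting cost. This meets the demand at total cost at most $\alpha\cdot\mathrm{OPT}+2\beta r$.*

The additive term is the cost of switching on and off once for the compulsory trade, which (2) omits.

**Tightness of the ratio.** The following bound is Theorem 3.4 of [1].

**Theorem 7.** *For all $L$, $U$ and $\beta\in[0,(U-L)/2)$, no deterministic online algorithm for CFL has competitive ratio below $\alpha$, even with $d=1$ and linear costs.*

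As in [1], our adversary lowers the price gradually and interrupts purchases with rounds at price $U$. We interrupt only above geometrically growing cutoffs. This stops a player from using negligible purchases to deny the optimum a long cheap block. Summation by parts against $\mu$ then replaces Grönwall's inequality.

## 4. Conclusion

The optimal competitive ratio for CFL is $\alpha$, as asserted in [1]. Pseudo-cost minimization does not attain it in general. Averaging fixed reservation prices does, and the analysis reduces to one integral of the supply seen so far.

We have not repaired the learning-augmented guarantee [1, Theorem 4.3], which our counterexample also contradicts at $\epsilon=\alpha-1$ (Appendix A.3). It is natural to ask whether a mixture of reservation prices attains the consistency-robustness trade-off proposed there.

## Appendix A. Proofs for Section 3 (Competitive Algorithms)

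### A.1 Proof of Theorem 4

Let $P$ have density $\mu$. Write $N=N_T$ and $\Delta_t=N_t-N_{t-1}$. Each $N_t$ is nondecreasing in $p$, hence measurable. Since $0\le\Delta_t\le a_t\le r$, we have $s_t=\mathbb E\,\Delta_t(P)\in[0,r]$. Also $z_T=\mathbb E\,N(P)\le1$, so ARP is feasible.

*The cost of ARP.* The convex function $F_t(s)-ps$ is nonpositive at $s=0$ and at $s=a_t(p)$, hence also at $s=\Delta_t(p)$. By Jensen's inequality,
$$f_t(x_t)=F_t\big(\mathbb E\,\Delta_t(P)\big)\le\mathbb E\big[P\,\Delta_t(P)\big].$$
By (1), the total switching cost is at most $2\beta z_T$. This gives the first inequality in (4). Summing over $t$,
$$\sum_tf_t(x_t)+2\beta z_T+U(1-z_T)\le U-\mathbb E\big[(U-2\beta-P)N(P)\big]=\alpha\Big(\lambda-\int_L^\lambda N(p)\,dp\Big).\tag{5}$$

*The cost of the optimum.* Let $(y_t)$ attain $\mathrm{OPT}_0$, and write $f_t(y_t)=q_t\,c(y_t)$ with $q_t\ge L$. If $q_t\le p$, then $c(y_t)\le a_t(p)$ by the definition of $a_t$. Since $\sum_tc(y_t)\le1$, it follows that
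$$\sum_{t:\,q_t\le p}c(y_t)\le N(p).$$
Integrating over $p\in[L,\lambda]$ gives $\sum_t(\lambda-q_t)_+\,c(y_t)\le\int_L^\lambda N$. As $U\ge\lambda$,
$$\mathrm{OPT}_0\ge\sum_tq_t\,c(y_t)+\lambda\Big(1-\sum_tc(y_t)\Big)=\lambda-\sum_t(\lambda-q_t)\,c(y_t)\ge\lambda-\int_L^\lambda N(p)\,dp.\tag{6}$$

Together, (5) and (6) give (4). ∎

### A.2 Proofs of Corollaries 5 and 6

**Corollary 5.** Describe an allocation by its masses on the ON points, so that $X=\{x\ge0:\sum_ax^a\le1\}$. Keep the remaining mass at the initial OFF point. Routing mass through that point moves $x$ to $x'$ at cost at most $\beta(c(x)+c(x'))$, so (1) holds. Beyond (1) and the convexity of the costs, Appendix A.1 uses only that $X$ is a compact convex set containing $0$, on which $c$ is linear and nonnegative. That proof therefore applies unchanged. ∎

**Corollary 6.** Scaling an optimal schedule down to total amount $1$ does not increase its hitting cost. So $\mathrm{OPT}_0\le\mathrm{OPT}$ under a hard deadline too.

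If $\hat s_t=s_t$ for all $t$, then $s_T\ge R_T$. Thus $z_T=1$, and (4) gives the claim.

Otherwise let $j$ be the first round with $\hat s_j>s_j$. We have $R_j\le(T-j+1)r$, by minimality of $j$ or, if $j=1$, by $Tr\ge1$. Hence $\hat s_j\le r$ and $R_{j+1}=(T-j)r$. By induction, $\hat s_t=r$ for all $t>j$. Thus $s_t\le\hat s_t\le r$ for every $t$, and $\sum_t\hat s_t=1$.

A decision buying $s_t$ can be increased coordinatewise until it buys $\hat s_t$. The gradient bound then gives $F_t(\hat s_t)\le F_t(s_t)+U(\hat s_t-s_t)$. So the total hitting cost is at most $\sum_tF_t(s_t)+U(1-z_T)$.

To bound the switching cost, route the schedule through $0$ just before round $j$. The earlier part costs at most $2\beta z_T$. For the later part there are two cases.

- If $j=T$, it costs at most $2\beta\hat s_T\le2\beta r$.
- If $j<T$, then $r\le R_{j+1}<1$. So $r=\sum_ic^i$, and every decision after round $j$ is the all-ones vector $\mathbf 1$. Each coordinate rises to $1$ and then falls to $0$, at total cost $2\|\mathbf 1\|\le2\beta r$.

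Adding these bounds and applying (4) completes the proof. ∎

### A.3 Proof of Proposition 1

Take $L=1$, $U=n^4$, $\beta=0$, $d=1$ and $c(x)=x/n$. A round *at price $p$* has $f_t(x)=p\,c(x)$. In such a round, ALG1 buys until $\phi$ has fallen to $p$ or $x$ has reached $1$.

The function $\phi$ is strictly decreasing and concave, with $\phi(0)=\lambda<U$, $\phi(1)=L$ and $\phi'(1)=-(U-L)/\alpha$. Therefore
$$q:=\phi(1-1/n)\le1+\frac{U}{\alpha n}.$$
Since $\mu$ is increasing,
$$1\le(\lambda-L)\,\mu(\lambda)=\frac{U-\alpha L}{U-U/\alpha}.$$
This gives $\alpha\le\sqrt{U/L}=n^2$.

Present $n-1$ rounds at price $L$, one round at price $q$, and then any number of rounds at price $U$. ALG1 buys $1/n$ in each of the first $n-1$ rounds and then nothing until the compulsory trade. It pays more than $U/n=n^3$. Buying $1/n$ in each of the first $n$ rounds is feasible, so
$$\alpha\cdot\mathrm{OPT}\le\alpha\Big(1+\frac{U}{\alpha n^2}\Big)=\alpha+n^2\le2n^2.$$
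This proves the first claim.

For the second, let $c(x)=x$ and replace the first $n-1$ rounds by a single round. Its cost has slope $L$ on $[0,1-1/n]$. The slope rises linearly to $U$ over the next interval of length $\delta$ and then stays at $U$. ALG1 buys between $1-1/n$ and $1-1/n+\delta$, and again declines $q$. It pays at least $(1-1/n)+(1/n-\delta)U$, which exceeds $n^3$ for small $\delta$. The bound on OPT is unchanged. ∎

**Remark.** For $\epsilon=\alpha-1$, the learning-augmented algorithm CLIP of [1] uses the same function $\phi$ and is claimed to be $\alpha$-robust. Give it the decisions of ALG1 on the first instance above as advice. Those decisions satisfy its consistency constraint and uniquely minimize its objective. So CLIP reproduces them and is not $\alpha$-robust.

### A.4 Proof of Proposition 2

This is the outline of [1, Appendix B.2], under hypotheses that make it valid. Let $z=z_T$. Comparing $x_t$ with the feasible decision $0$ gives
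$$f_t(x_t)+\|x_t-x_{t-1}\|\le\int_{z_{t-1}}^{z_t}\phi+\beta c(x_{t-1}).$$
Sum over $t$, and add $\|x_T\|\le\beta c(x_T)$ and the compulsory trade:
$$\mathrm{ALG1}\le\int_0^z\phi+\beta z+U(1-z)=\alpha\big(\phi(z)-\beta\big).$$
The equality holds because both sides equal $U$ at $z=0$, and $\alpha\phi'=\phi+\beta-U$.

It remains to show $\mathrm{OPT}\ge\phi(z)-\beta$. If $z=1$, the right side equals $L$ and the bound is immediate. If $z<1$, then $c^i\ge1$ implies that any coordinate of any $x_t$ can be increased slightly while staying feasible. Optimality of $x_t$ gives
$$\partial_if_t+w^i\ge c^i\phi(z_t)\ge c^i\phi(z).$$
By linearity, $f_t(y)\ge(\phi(z)-\beta)\,c(y)$ for all $y\in X$. Also $U\ge\phi(z)-\beta$. So every unit of demand costs at least $\phi(z)-\beta$. ∎

### A.5 Proof of Theorem 7

Take $d=1$, $c(x)=x$ and $\|x\|=\beta|x|$. Suppose that some algorithm is $\rho$-competitive with $\rho<\alpha$. Fix integers $n,m\ge2$, and put
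$$\theta=\frac{\lambda-L}{n},\qquad p_j=\lambda-j\theta\quad(1\le j\le n),\qquad \eta_k=m^{k-m-1}\quad(1\le k\le m).$$

*The adversary.* There are $n$ phases, and phase $j$ is a sequence of attempts. An attempt presents price $p_j$ for up to $m$ rounds. It is *aborted* after its $k$-th round if the player buys more than $\eta_k$ in that round. Each abort is followed by $m^{m+1}$ rounds at price $U$ and then a new attempt.

The phase ends with its first attempt that is not aborted. This must happen, because each abort consumes more than $m^{-m}$ of the demand.

Let $I_i$ be the instance that stops after phase $i$. Buying $1/m$ in each round of its last attempt shows that $\mathrm{OPT}(I_i)\le p_i+2\beta/m$. Let $b_j$ be the amount the player buys at price $p_j$. By determinism, it is the same in every $I_i$ with $i\ge j$.

*The player's switching cost.* Suppose that an attempt is aborted by a purchase $h>\eta_k$. Its earlier purchases total at most $\sum_{\ell<k}\eta_\ell\le2h/m$. In one of the next $m^{m+1}$ rounds the player buys at most $m^{-m-1}\le h/m$, so its decision descends by at least $(1-1/m)h$. An attempt that is not aborted sells at most $\sum_k\eta_k\le2/m$.

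Let $H\le1$ be the sum of the aborting purchases in $I_i$. Then $\sum_{j\le i}b_j\le H+(2n+2)/m$. The trajectory starts and ends at $0$, so its total movement is twice its total descent. The switching cost is therefore at least
$$2\beta\Big(1-\frac1m\Big)H\ \ge\ 2\beta\sum_{j\le i}b_j-\frac{2\beta(2n+3)}{m}.$$

*The contradiction.* Put $S_i=\sum_{j\le i}(U-2\beta-p_j)b_j$. All other demand costs $U$ per unit, so competitiveness on $I_i$ gives
$$U-S_i-\frac{2\beta(2n+3)}m\le\rho\Big(p_i+\frac{2\beta}m\Big).$$
Let $\delta=(\alpha-\rho)L/2>0$, and note that $U-\rho p_i=i\alpha\theta+(\alpha-\rho)p_i$. For $m$ large enough in terms of $n$, we obtain $S_i\ge i\alpha\theta+\delta$ for all $i\le n$.

The weights $g_j=1/(U-2\beta-p_j)$ are positive and decreasing in $j$. Set $g_{n+1}=0$ and sum by parts:
$$1\ge\sum_{j=1}^nb_j=\sum_{j=1}^nS_j(g_j-g_{j+1})\ge\alpha\theta\sum_{j=1}^ng_j+\delta g_1\ge\theta\sum_{j=1}^n\mu(p_j)+\frac\delta U.$$
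As $n\to\infty$, the Riemann sum tends to $\int_L^\lambda\mu=1$, while $\delta$ stays fixed. This is a contradiction. ∎
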